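\documentclass[12pt, a4paper, oneside]{amsart}
\usepackage{amsmath, amsthm, amssymb, geometry, hyperref}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\C{\mathbb{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\BOPA}{\mathrm{BOPA}}
\newcommand{\BOPI}{\mathrm{BOPI}}
\newcommand{\aCAP}{\mathrm{aCAP}}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title[Sprays with singular targets and arbitrary blowups]{Implicit function theorems for sprays with singular targets and blowups along arbitrary centers}
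\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kusakabe's implicit function theorem for sprays requires a smooth target and a dominating spray.
We extend it to singular targets and degenerate sprays, under a congruence condition with optimal exponent.
For an algebraic spray we prove that any meromorphic solution yields a holomorphic one after a rational change of the parameter.
As the main application, we show that the blowup of an algebraically Oka manifold along an arbitrary closed subscheme has the algebraic convex approximation property for all maps whose image meets the smooth locus.
Such maps even factor exactly through regular maps from affine spaces.
The same holds for all proper fibrations with retract rational generic fiber.
We also prove that approximation implies interpolation for every reduced complex space.
\end{abstract}

\maketitle

\section{Introduction}

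Kusakabe \cite{Ku} proved an implicit function theorem for dominating sprays into complex manifolds.
He deduced that approximation implies interpolation, and that blowing up an algebraically Oka manifold along a smooth algebraic center produces an Oka manifold.
He also noted that the method stops at singular targets, for lack of a suitable notion of domination \cite[Remark 3.2\,(3)]{Ku}.
In this paper we extend the theorem and both of its consequences to singular targets.

Complex spaces are assumed to be reduced.
A \emph{variety} is an integral separated scheme of finite type over $\C$, and an \emph{algebraic manifold} is a smooth variety.
A holomorphic map $f:X\to Y$ from a connected complex manifold is \emph{nondegenerate} if $f(X)$ meets the smooth locus $Y_{\reg}$.
We write $\Op K$ for an unspecified open neighborhood of $K$.

\begin{definition}
\label{definition:spray}
Let $f:X\to Y$ be a holomorphic map of complex spaces.
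Let $\delta\in\cO(X)$ be a function which vanishes identically on no irreducible component of $X$.
\begin{enumerate}[leftmargin=*]
\item A \emph{spray} over $f$ is a holomorphic map $s_f:U\to Y$, defined on a neighborhood $U$ of the zero section of a holomorphic vector bundle $p:E\to X$, which equals $f$ on the zero section.
Differentiation along the fibers gives a homomorphism $D:f^*\Omega^1_Y\to E^*$.
\item The spray $s_f$ is \emph{$\delta$-dominating} if there is a homomorphism $\lambda:E^*\to f^*\Omega^1_Y$ with $\lambda\circ D=\delta\cdot\id$.
\item $\cO_\delta(s_f)$ denotes the space of holomorphic maps $U\to Y$ which agree with $s_f$ on the nonreduced subspace $\{\delta^2\circ p=0\}$. It carries the compact-open topology.
\end{enumerate}
\end{definition}

Every nondegenerate map from a connected Stein manifold admits a $\delta$-dominating spray for some $\delta$ (Remark \ref{remark:implicit}).
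Our first implicit function theorem reads as follows.

\begin{theorem}
\label{theorem:implicit}
Let $X$ be a Stein space, $\Omega\Subset X$ an open subset and $Y$ a complex space.
Let $s_f:U\to Y$ be a $\delta$-dominating spray over $f:X\to Y$.
Then there are a neighborhood $\cV$ of $s_f$ in $\cO_\delta(s_f)$ and holomorphic sections $\varphi(s):\Omega\to U$, depending continuously on $s\in\cV$, such that $\varphi(s_f)=0$ and $s\circ\varphi(s)=f|_\Omega$.
\end{theorem}

Kusakabe's theorem \cite[Theorem 1.2]{Ku} is the case where $Y$ is smooth and $\delta=1$.
Theorem \ref{theorem:implicit} is a semiglobal counterpart of the implicit function theorems of Tougeron \cite{To} and Elkik \cite{El}, from which the congruence modulo $\delta^2$ is taken.
We prove it in Section \ref{section:proof}.

Our main result concerns algebraic sprays, for which neither a congruence nor a smallness condition is needed.
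An algebraic manifold is \emph{algebraically Oka}, or algebraically elliptic, if it carries a regular spray over the identity which is defined on a whole algebraic vector bundle and is dominating, that is, fiberwise submersive along the zero section.
By \cite{KZ} this agrees with the definition in \cite{Ku}.

\begin{theorem}
\label{theorem:algebraic}
Let $X$ be a connected Stein manifold, $\Omega\Subset X$ an open subset and $Y$ a variety.
Let $f:X\to Y$ be holomorphic and $s:\C^N\to Y$ be regular.
Assume that the equation $s\circ g=f$ has a solution $g=(g_1,\dots,g_N)$ in meromorphic functions on $X$.
Then there are an algebraically Oka manifold $W$, a rational map $\tau:W\dashrightarrow\C^N$ and a holomorphic map $\varphi:\Omega\to W$ such that $F=s\circ\tau$ is regular on all of $W$ and
\[
F\circ\varphi=f|_\Omega.
\]
If $X$ is contractible, one can take $W=\C^m$ for some $m$.
\end{theorem}

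The proof is in Section \ref{section:algebraic}.
Its central step is that on $\Omega$ every nondegenerate holomorphic map to a variety $Y$ lifts to some resolution of $Y\times\C^e$ (Theorem \ref{theorem:lifting}).

We now turn to the two consequences in \cite{Ku}.
The first concerns the Basic Oka Properties with Approximation and with Interpolation, BOPA and BOPI.
They are recalled in Section \ref{section:BOPA}, where we remove the smoothness assumption from \cite[Corollary 1.4]{Ku}.

\begin{corollary}
\label{corollary:BOPA}
For every complex space, $\BOPA$ implies $\BOPI$.
\end{corollary}

The reason is that BOPA, which allows singular sources, forces the target to be smooth.
This is why the sources in our approximation results are manifolds.

The second consequence concerns blowups.
A variety $Y$ has the \emph{algebraic convex approximation property} (aCAP) if, for every compact convex set $K\subset\C^n$, each holomorphic map $\Op K\to Y$ is a uniform limit on $K$ of regular maps $\C^n\to Y$.
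Algebraically Oka manifolds have aCAP, and manifolds with aCAP are Oka \cite[Corollary 6.15.2 and \S5.15]{Fo17}.
Following work on special manifolds \cite{LT,KKT}, Kusakabe showed that aCAP is preserved by blowups with smooth centers \cite[Corollary 4.3]{Ku}.
Banecki \cite{Ba} proved that smooth projective retract rational varieties are algebraically Oka, and Kaliman \cite{Ka} extended this to complete ones.
On the analytic side, An, Du, Guo, Wang and Xie \cite{ADGWX} showed that a connected manifold with a nonempty Zariski open Oka subset is Oka.
These results concern smooth targets.
For holomorphic maps to singular affine toric varieties, see \cite{LL,Uc}.

A surjective morphism of varieties $\pi:Y'\to Y$ has \emph{retract rational generic fiber} if there are rational maps $i:Y'\dashrightarrow\C^k$ and $r:Y\times\C^k\dashrightarrow Y'$, the latter over $Y$, such that $r\circ(\pi,i)$ is defined and equal to the identity on a dense open subset of $Y'$.
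Birational morphisms are the case $k=0$.
In Section \ref{section:blowup} we prove the following.

\begin{corollary}
\label{corollary:blowup}
Let $Y$ be an algebraic manifold with $\aCAP$, for instance an algebraically Oka manifold.
Let $\pi:Y'\to Y$ be the blowup along any closed subscheme other than $Y$, or more generally any proper surjective morphism of varieties with retract rational generic fiber.
\begin{enumerate}[leftmargin=*]
\item Let $f:X\to Y'$ be a nondegenerate holomorphic map from a connected Stein manifold, and let $\Omega\Subset X$ be open.
Then $f|_\Omega=F\circ\varphi$, where $\varphi:\Omega\to W$ is a holomorphic map to an algebraic manifold with $\aCAP$ and $F:W\to Y'$ is regular.
If $X$ is contractible, one can take $W=\C^m$.
\item If $K\subset\C^n$ is compact and convex, every nondegenerate holomorphic map $f:\Op K\to Y'$ is a uniform limit on $K$ of regular maps $\C^n\to Y'$.
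These can be chosen to agree with $f$ to a given order at finitely many given points of $K$.
\item If $Y'$ has at most isolated singularities, then $Y'$ has $\aCAP$.
\end{enumerate}
\end{corollary}

When $Y$ is a point, this covers all complete retract rational varieties, whatever their singularities.
Nondegeneracy cannot be dropped, even for blowups of $\C^3$ (Example \ref{example:degenerate}).

In the appendix we extend the theorems of Banecki and Kaliman to a class of noncomplete manifolds.
This is needed for Theorem \ref{theorem:algebraic}.

\section{Proof of Theorem \ref{theorem:implicit}}
\label{section:proof}

We use the following standard fact \cite[Chapter V, \S6]{GR}.
On a complex space, the sections of a coherent ideal sheaf form a closed subspace of the Fr\'echet space of holomorphic functions.
By the open mapping theorem, division by a fixed non-zero-divisor is therefore continuous on the space of its multiples.

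\begin{proof}[Proof of Theorem \ref{theorem:implicit}]
For $s:U\to Y$ put $\hat s=(p,s):U\to X\times Y$.
By Siu's theorem \cite{Siu}, the graph of $f$ has a Stein neighborhood $V\subset X\times Y$.
Let $\cI\subset\cO_V$ be the ideal of the graph, so that $\cI/\cI^2=f^*\Omega^1_Y$.
For a local section $g$ of $\cI$, the linear form $Dg$ on $E$ is the fiber derivative of $g\circ\hat s_f$ along the zero section.

By Cartan's Theorem B, the section $\lambda$ of $(\cI/\cI^2)\otimes E$ lifts to a holomorphic map $\ell:V\to E$ over $X$ which vanishes on the graph.
Put $\Lambda=D\ell$, an endomorphism of $E$.
For every local section $g$ of $\cI$ we have
\begin{equation}
\label{equation:domination}
\delta g\equiv(Dg)\,\ell\pmod{\cI^2},\qquad \delta\,Dg=(Dg)\Lambda.
\end{equation}
The first relation restates $\lambda\circ D=\delta\cdot\id$, and the second follows by applying $D$ to it.

Choose open sets $\Omega\Subset\Omega'\Subset\Omega''\Subset X$ and a Hermitian metric on $E$.
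For $s\in\cO_\delta(s_f)$ near $s_f$, and for $v$ in a fixed small ball bundle in $E|_{\Omega''}$, define
\[
\Phi_s(v)=\delta^{-2}\bigl(\ell(\hat s(\delta v))-\delta\Lambda v\bigr).
\]
The difference $\ell\circ\hat s-\ell\circ\hat s_f$ is divisible by $\delta^2$, and $\ell\circ\hat s_f-\Lambda$ vanishes to second order along the zero section.
Hence $\Phi_s$ is holomorphic, and $\Phi_{s_f}$ vanishes to second order along the zero section.
By the continuity of division, $\Phi_s$ depends continuously on $s$.

The Cauchy estimates now give $r>0$ and a neighborhood $\cV$ of $s_f$ such that, for $s\in\cV$, the map $-\Phi_s$ is a $\frac12$-contraction of the closed ball of radius $r$ in each fiber over $\Omega'$.
Its fixed points form a holomorphic section $v_s$, which depends continuously on $s$ and vanishes for $s=s_f$.
Set $\varphi(s)=\delta v_s$ and $\sigma=\hat s\circ\varphi(s)$.
The fixed point equation gives
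\begin{equation}
\label{equation:fixed}
\ell\circ\sigma=\delta(\Lambda-\delta)v_s.
\end{equation}

It remains to see that $\sigma$ takes values in the graph of $f$.
Let $x\in\overline\Omega$, and let $g=(g_1,\dots,g_k)$ generate $\cI$ near $(x,f(x))$.
By \eqref{equation:domination} we can write $\delta g=(Dg)\ell+q(g)$, where $q$ is a vector of quadratic forms with holomorphic coefficients.
By \eqref{equation:domination} and \eqref{equation:fixed}, $(Dg)(\ell\circ\sigma)=0$.
Since $s\equiv s_f$ and $\varphi(s)\equiv0$ modulo $\delta$, we have $g\circ\sigma=\delta\gamma$ with $\gamma$ holomorphic on a fixed neighborhood of $x$.
Cancelling $\delta^2$, we obtain
\[
\gamma=q(\gamma),
\]
where the coefficients of $q$ are evaluated along $\sigma$ and remain bounded.
By the continuity of division, $\gamma\to0$ as $s\to s_f$.
Thus $\gamma=0$ on a fixed smaller neighborhood of $x$ once $s$ is close to $s_f$.
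We conclude by covering $\overline\Omega$ with finitely many such neighborhoods and shrinking $\cV$.
\end{proof}

\begin{remark}
\label{remark:implicit}
(1) The exponent $2$ is optimal.
Take $X=Y=\C$, $f=0$, $\delta(x)=x$ and $s_f(x,v)=xv+v^2$.
The map $s=s_f+\varepsilon x$ agrees with $s_f$ modulo $\delta$.
For $\varepsilon\neq0$, the equation $\varphi^2+x\varphi+\varepsilon x=0$ has no holomorphic solution near $0$.

(2) Let $X$ be a connected Stein manifold and $f(x_0)\in Y_{\reg}$.
On a Stein neighborhood of the graph, Theorem A gives vertical vector fields which span $T_{f(x_0)}Y$ at $(x_0,f(x_0))$.
Composing their flows gives a spray over $f$ which is fiberwise submersive at $0_{x_0}$ (cf.\ \cite[Proposition 2.2]{Fo03}).
The germs $\delta$ for which $\delta\cdot\id$ factors through $D$ form a coherent ideal, which is the unit ideal at $x_0$.
By Theorems A and B, the spray is $\delta$-dominating for some $\delta\in\cO(X)$ with $\delta(x_0)\ne0$.
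\end{remark}

\section{Proof of Theorem \ref{theorem:algebraic}}
\label{section:algebraic}

A \emph{resolution} of a variety $M$ is a proper birational morphism from an algebraic manifold onto $M$.
The next lemma is a geometric form of the division by $\delta^2$ used above.
The construction is modelled on N\'eron's dilatations \cite[\S3.2]{BLR}.

\begin{lemma}
\label{lemma:resolution}
Let $M$ be a variety, and let $Z\subset M$ be a closed smooth affine subvariety which meets $M_{\reg}$.
Then the inclusion $Z\to M$ lifts to some resolution of $M$.
\end{lemma}

\begin{proof}
Let $\cI$ be the ideal of $Z$ and put $c=\dim M-\dim Z$.
The coherent sheaf $\cI/\cI^2$ on the affine variety $Z$ has generic rank $c$.
Hence there are global sections $h_1,\dots,h_c$ of it and a nonzero $\delta\in\C[Z]$ such that $\delta\cdot(\cI/\cI^2)$ lies in the subsheaf generated by the $h_j$.
Let $\cL\subset\cI$ be the preimage of this subsheaf.
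Denoting local extensions of $\delta$ to $M$ by the same letter, we have
\[
\delta\cI+\cI^2\subset\cL.
\]
Therefore $\cJ=\cL+(\delta^2)$ does not depend on the extensions.
It is a nonzero coherent ideal on $M$, equal to $\cO_M$ off $Z$.
Let $M_1\to M$ be its blowup.

Let $\Spec S\subset M$ be an affine open set meeting $Z$, and let $I,L\subset S$ be the ideals given by $\cI,\cL$.
Extend $\delta$ to an element of $S$ and lift the $h_j$ to $I$.
Then $M_1$ has a chart with coordinate ring $S'=S[\delta^{-2}L]\subset S[\delta^{-1}]$.
Let $I'\subset S'$ be the ideal generated by $\delta^{-2}L$.
It contains $\delta^{-1}I$, and hence $I$.
So $S/I\to S'/I'$ is surjective.
It is also injective, because the natural map $S'\to(S/I)[\delta^{-1}]$ kills $I'$.
Thus the inclusion of $Z$ lifts to this chart.
The local lifts agree on the dense open set $\{\delta\ne0\}\subset Z$, so they glue.

Since $L=(h_1,\dots,h_c)+I^2$ and $\delta^{-2}I^2=(\delta^{-1}I)^2\subset I'^2$, the module $I'/I'^2$ is generated by the $c$ elements $h_j/\delta^2$.
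At each point of the lifted copy of $Z$, the embedding dimension of $M_1$ is therefore at most $\dim Z+c=\dim M_1$.
So this copy lies in the smooth locus of $M_1$.
By Hironaka's theorem, $M_1$ has a resolution which is an isomorphism over that locus.
\end{proof}

To pass from regular to holomorphic maps we need two known results.
The idea of applying general N\'eron desingularization to rings of holomorphic functions on compact sets is due to Lempert \cite{Le}.

\begin{theorem}[{Frisch \cite{Fr}, Popescu \cite{Po}}]
\label{theorem:known}
\ \\
(1) If $K$ is a semianalytic Stein compact in a complex manifold, the ring $\cO(K)$ of germs of holomorphic functions on $K$ is Noetherian.
\\
(2) Every regular Noetherian $\C$-algebra is a filtered colimit of smooth finitely generated $\C$-algebras.
\end{theorem}

\begin{theorem}
\label{theorem:lifting}
Let $f:X\to Y$ be a nondegenerate holomorphic map from a connected Stein manifold to a variety, and let $\Omega\Subset X$ be open.
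Then there are $e\geq0$, a resolution $W\to Y\times\C^e$ and a holomorphic map $\Omega\to W$ whose composition with $W\to Y$ is $f|_\Omega$.
\end{theorem}

\begin{proof}
We may assume $\Omega\neq\emptyset$.
Embed $X$ as a closed submanifold of a Euclidean space and intersect it with a large closed ball.
One connected component $K$ of the intersection contains $\overline\Omega$, and it is a semianalytic Stein compact.
So $A=\cO(K)$ is a Noetherian domain.
By Theorems A and B, its maximal ideals correspond to the points $x\in K$, and the completion of $A$ at such an ideal is the completion of $\cO_{X,x}$.
Hence $A$ is regular.

We claim that $f$ induces a morphism $\Spec A\to Y$.
Let $x\in K$ and let $Y_x$ be an affine open neighborhood of $f(x)$.
For $\xi\in\C[Y_x]$, the function $\xi\circ f$ is meromorphic on $X$ and holomorphic at $x$.
By Theorem A it has a denominator in $\cO(X)$ which does not vanish at $x$.
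Taking a common denominator $b_x$ for finitely many generators of $\C[Y_x]$, we get a morphism $\Spec A[b_x^{-1}]\to Y_x$.
The open sets $\Spec A[b_x^{-1}]$ contain all closed points, so they cover $\Spec A$.
The morphisms agree at the generic point, and they glue because $Y$ is separated.

Since $Y$ is of finite type, Theorem \ref{theorem:known}\,(2) and \cite[Proposition 8.14.2]{EGA} give a factorization
\[
\Spec A\longrightarrow Z\overset{G}{\longrightarrow}Y,
\]
where $Z\subset\C^e$ is a closed algebraic submanifold, which we may take to be connected.
The images in $A$ of the coordinates define a holomorphic map $a:\Op K\to Z$.
Evaluation at the points of $K$ shows that $G\circ a=f$ on $K$.
As $f^{-1}(Y_{\reg})$ is dense in $X$, the image of $G$ meets $Y_{\reg}$.
It now suffices to apply Lemma \ref{lemma:resolution} to the graph of $G$ in $Y\times\C^e$ and to compose the lift with $a$.
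\end{proof}

The following lemma uses the argument with which Kusakabe begins the proof of \cite[Corollary 4.3]{Ku}.

\begin{lemma}
\label{lemma:affine}
Let $W$ be an algebraic manifold with $\aCAP$.
Let $\varphi:X\to W$ be a null-homotopic holomorphic map from a connected Stein manifold, and let $\Omega\Subset X$ be open.
Then $\varphi|_\Omega=S\circ\psi$ for a dominant regular map $S:\C^m\to W$ and a holomorphic map $\psi:\Omega\to\C^m$.
\end{lemma}

\begin{proof}
Embed $X$ as a closed submanifold of $\C^n$.
The map $\varphi$ extends continuously to $\C^n$, and hence holomorphically, since $W$ is Oka.
Over a neighborhood of a large closed ball containing $\overline\Omega$ in its interior, the extension has a dominating spray whose parameter ranges over a neighborhood of a closed polydisc \cite[Lemma 5.10.4]{Fo17}.
Approximate this spray by a regular map $S$ on the product of the ball and the polydisc.
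If the approximation is close, $S$ is submersive somewhere, and Theorem \ref{theorem:implicit} with $\delta=1$ provides $\psi$.
\end{proof}

We call a variety $Y$ \emph{split} if some regular map $\C^N\to Y$ has a rational section.
A product of a split variety with $\C^e$ is clearly split.
We show in the appendix that every resolution of a split variety is algebraically Oka (Lemma \ref{lemma:split} and Theorem \ref{theorem:split}).

\begin{proof}[Proof of Theorem \ref{theorem:algebraic}]
Choose a nonzero $Q\in\cO(X)$ such that $Qg$ is holomorphic.
Let $M$ be the Zariski closure of the image of
\[
\iota:\C\times\C^N\to\C\times\C^N\times Y,\qquad \iota(t,v)=(t,tv,s(v)).
\]
Over $\{t\ne0\}$, the variety $M$ is the graph of $(t,z)\mapsto s(z/t)$.
There it is smooth, and $\iota$ is an isomorphism onto it.
Thus $M$ is split, and $(Q,Qg,f):X\to M$ is a nondegenerate holomorphic map.

By Theorem \ref{theorem:lifting}, this map lifts over $\Omega$ to a holomorphic map $\varphi$ into a resolution $W$ of $M\times\C^e$.
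The manifold $W$ is algebraically Oka.
The projection $F:W\to Y$ is regular, satisfies $F\circ\varphi=f|_\Omega$, and equals $s\circ\tau$ with $\tau=z/t$.

Suppose that $X$ is contractible.
Choose open sets $\Omega\Subset\Omega_1\Subset\Omega_2\Subset X$ such that $\Omega_1$ is connected and Stein and the inclusion $\Omega_1\to\Omega_2$ is null-homotopic.
Apply the first part to $\Omega_2$, and then Lemma \ref{lemma:affine} to $\varphi|_{\Omega_1}$.
\end{proof}

\begin{remark}
\label{remark:split}
Let $Y$ be split and let $f:X\to Y$ be any nondegenerate holomorphic map from a connected Stein manifold.
The same proof, with $M=Y$, shows that $f|_\Omega$ factors through a regular map from an algebraically Oka manifold, which can be taken to be $\C^m$ if $X$ is contractible.
\end{remark}

\section{Approximation implies interpolation for complex spaces}
\label{section:BOPA}

We use the definitions in \cite[Definition 1.3]{Ku}, now allowing the target $Y$ to be a complex space.
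Let $f:X\to Y$ range over the continuous maps from Stein spaces.
BOPA requires that, if $f$ is holomorphic near a compact $\cO(X)$-convex set $K$, it can be deformed to a holomorphic map through maps which are holomorphic near $K$ and arbitrarily close to $f$ on $K$.
BOPI requires that, if $f$ is holomorphic on a closed analytic subset $X'$, it can be deformed to a holomorphic map while being kept fixed on $X'$.

\begin{lemma}
\label{lemma:smooth}
A complex space with $\BOPA$ is smooth.
\end{lemma}

\begin{proof}
Suppose that $Y$ has BOPA and a singular point, of embedding dimension $e$.
Realize a neighborhood $V$ of this point as a closed analytic subset of a small ball $B\subset\C^e$, with the point at the center $0$.
Then $T_0V=\C^e$, and some nonzero $q\in\cO(B)$ vanishes on $V$.
Let $k$ be the order of $q$ at $0$.
After shrinking $B$, the set $V$ is contractible and $q$ has order at most $k$ at every point of $B$.

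Consider the Stein space $X=\C\times V^k$, with points $(t,v_1,\dots,v_k)$.
Let $\Delta_j=\{|t-j|\le1/3\}$ for $1\le j\le k$, and let $L$ be the intersection of $V$ with a smaller closed ball about $0$.
The compact set $K=(\Delta_1\cup\dots\cup\Delta_k)\times L^k$ is $\cO(X)$-convex.
Since $V$ is contractible, there is a continuous map $X\to V$ which equals $v_j$ for $t$ near $\Delta_j$.
Approximate it on $K$ by a holomorphic map $F:X\to Y$.

Put $y(t)=F(t,0)$, and let $A_j(t):\C^e\to T_{y(t)}Y$ be the partial differential of $F$ with respect to $v_j$ at $(t,0)$.
Differentials on Zariski tangent spaces are continuous under locally uniform convergence, by the closedness of ideals recalled in Section \ref{section:proof}.
So, for a close approximation, $A_j(j)$ is injective.
Then $A_j(t)$ is injective for all $t$ outside a discrete subset of $\C$.
Fix $t$ near $1$ such that $y(t)\in V$ and all the $A_j=A_j(t)$ are injective.
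We may regard them as automorphisms of $\C^e$.

Let $m$ be the order of $q$ at $y(t)$, so that $1\le m\le k$.
Let $q_m\neq0$ be the $m$-th derivative of $q$ there, viewed as a symmetric $m$-linear form.
Any vectors $\xi_1,\dots,\xi_m\in T_0V$ define a morphism
\[
\Spec\C[\varepsilon_1,\dots,\varepsilon_m]/(\varepsilon_1^2,\dots,\varepsilon_m^2)\to V^k
\]
by $v_j=\varepsilon_j\xi_j$ for $j\le m$ and $v_j=0$ for $j>m$.
Under it, $F(t,\cdot)-y(t)$ becomes $\sum_j\varepsilon_jA_j\xi_j$ plus terms of degree at least two.
All monomials of degree greater than $m$ in the $\varepsilon_j$ vanish.
Hence the identity $q\circ F(t,\cdot)=0$, valid near $0$, becomes
\[
q_m(A_1\xi_1,\dots,A_m\xi_m)\,\varepsilon_1\cdots\varepsilon_m=0.
\]
As the $\xi_j$ are arbitrary, $q_m=0$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corollary:BOPA}]
By Lemma \ref{lemma:smooth}, a complex space with BOPA is a manifold.
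For manifolds, BOPA implies BOPI \cite[Corollary 1.4]{Ku}.
\end{proof}

\section{Blowups along arbitrary centers}
\label{section:blowup}

\begin{proof}[Proof of Corollary \ref{corollary:blowup}]
We first show that $Y'$ has aCAP if it is smooth.
Let $K\subset\C^n$ be compact and convex, and let $f:\Op K\to Y'$ be holomorphic.
Replacing $f$ by a dominating spray over it and $K$ by $K\times\{0\}$, we may assume that $f$ is a submersion on a convex open neighborhood $X$ of $K$.
By Lemma \ref{lemma:affine}, after shrinking $X$ we have $\pi\circ f=S\circ\psi$, where $S:\C^m\to Y$ is dominant and regular and $\psi:X\to\C^m$ is holomorphic.

Let $i$ and $r$ be as in the definition of a retract rational generic fiber, and put
\[
s=r\circ(S\times\id):\C^{m+k}\dashrightarrow Y',\qquad g=(\psi,i\circ f).
\]
Since $\pi\circ s$ is regular and $\pi$ is proper, the valuative criterion shows that the indeterminacy locus $\Sigma$ of $s$ has codimension at least two.
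The components of $g$ are meromorphic.
For $x$ in a dense open subset of $X$, the map $g$ is holomorphic at $x$, $g(x)\notin\Sigma$ and $s(g(x))=f(x)$.
Fix such an $x$.
Lemma \ref{lemma:avoid} gives a birational morphism $\theta:\C^{m+k}\to\C^{m+k}\setminus\Sigma$ whose inverse is regular at $g(x)$.
Then $s\circ\theta$ is regular, and $\tilde g=\theta^{-1}\circ g$ is a meromorphic solution of $(s\circ\theta)\circ\tilde g=f$.
By Theorem \ref{theorem:algebraic}, near $K$ the map $f$ is a holomorphic map to an affine space followed by a regular map to $Y'$.
Approximating the first map by polynomial maps proves aCAP.

Now let $Y'$ be arbitrary, and let $f$ and $\Omega$ be as in (1).
By Theorem \ref{theorem:lifting}, $f|_\Omega$ lifts to a resolution $W$ of $Y'\times\C^e$.
The morphism $W\to Y\times\C^e$ is proper and surjective.
Its generic fiber is retract rational, because this condition survives products with $\C^e$ and birational changes of the total space.
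Since $Y\times\C^e$ has aCAP, so does $W$, by the smooth case.
For contractible $X$ we replace $W$ by $\C^m$ exactly as at the end of the proof of Theorem \ref{theorem:algebraic}.
This proves (1).

For (2), use (1) to write $f=F\circ\varphi$ near $K$ with $F:\C^m\to Y'$ regular.
Then approximate $\varphi$ by polynomial maps having the same jets at the given points.
Assertion (3) follows from (2), because a degenerate map to a variety with isolated singularities is constant.
\end{proof}

The next two examples show that the nondegeneracy in Corollary \ref{corollary:blowup} and the contractibility in Theorem \ref{theorem:algebraic} cannot be omitted.

\begin{example}
\label{example:degenerate}
On $\C^3$ with coordinates $(x,y,v)$, put $u=y^2-x^3-1$ and $q=u^2-xv^2$.
Let $Y'$ be the blowup of the ideal $(uq,vq,v^3)$.
On the chart where $v^3$ generates this ideal, the additional coordinates $\alpha=uq/v^3$ and $\beta=q/v^2$ satisfy
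\[
\alpha^2=\beta^2(\beta+x),\qquad u^2-xv^2=\beta v^2.
\]
On the disc $|\zeta|\le1/2$ define $f$ by $x=\zeta$, $y=\sqrt{1+\zeta^3}$ and $v=\alpha=\beta=0$.
Its values lie in $Y'$, since they are limits of points with $q=0$ and $v\neq0$.

Suppose that an entire map $\C\to Y'$ is close to $f$ on the disc.
By Rouch\'e's theorem, both $\beta+x$ and $x$ have a simple zero there.
Comparing the parities of the orders of vanishing, we get $\beta\equiv0$ from the first equation, and then $u\equiv v\equiv0$ from the second.
So $(x,y)$ is a nonconstant entire curve in the punctured elliptic curve $\{u=0\}$, which is impossible.
Thus $f$ cannot be approximated even by entire maps.
\end{example}

\begin{example}
Let $Y$ be the cone of $2\times2$ matrices of determinant zero, and let $s(a,b)=ab^{T}$ for $a,b\in\C^2$.
The unit sphere $K\subset\mathbb R^3\subset\C^3$ is polynomially convex.
On a connected Stein neighborhood of $K$ put $\rho=\sqrt{z_1^2+z_2^2+z_3^2}$ and
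\[
f(z)=\begin{pmatrix}\rho+z_3&z_1-iz_2\\ z_1+iz_2&\rho-z_3\end{pmatrix}\in Y.
\]
The equation $s\circ g=f$ has a meromorphic solution, and $f$ is null-homotopic because $Y$ is contractible.
The images of the matrices $f(z)$ form the Hopf line bundle on $K$.

On the other hand, every entire map $\C^3\to Y$ has the form $ab^T$ with $a$ and $b$ entire: for a nonzero map, divide a nonzero column by the greatest common divisor of its entries to obtain $a$.
If such a map has no zero on $K$, then $a$ trivializes its image bundle there.
So $f$ is not a limit on $K$ of entire maps.
By the Oka--Weil theorem, $f$ does not factor near $K$ through any holomorphic map $\C^m\to Y$.
\end{example}

When all strata of the target are split, nondegeneracy is not needed.

\begin{example}
A retract rational cone $Y\subset\C^d$ is split.
Indeed, if $P/Q:\C^N\dashrightarrow Y$ has a rational section, then so does the regular map $(t,z)\mapsto tP(z)$.
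A holomorphic nilpotent matrix on a convex domain takes values in the closure of one conjugacy class and meets that class.
This closure is a rational cone.
By Remark \ref{remark:split}, every holomorphic nilpotent matrix near a compact convex set is therefore a uniform limit of polynomial nilpotent matrices.
The same argument, with the strata of fixed ranks, applies to tuples of matrices satisfying $A_{j+1}A_j=0$.
Thus finite free complexes of holomorphic matrices are limits of complexes of polynomial matrices.
\end{example}

\begin{remark}
Gromov's question on the birational invariance of the algebraic Oka property \cite[3.5.E$'''$]{Gr} is not settled here.
Corollary \ref{corollary:blowup} gives the ascending half of its analogue for aCAP, with no restriction on the modification.
We obtain descent only for split varieties, where Lemma \ref{lemma:split} and Theorem \ref{theorem:split} give the algebraic Oka property on every smooth properly birational model.
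\end{remark}

\appendix

\section{Split manifolds are algebraically Oka}

We start with a variant of Gromov's shear construction on complements of subvarieties of codimension two \cite[0.5.B]{Gr}.

\begin{lemma}
\label{lemma:avoid}
Let $\Sigma\subset\C^n$ be a closed algebraic subset of codimension at least two, and let $a\notin\Sigma$.
Then there is a birational morphism $\theta:\C^n\to\C^n\setminus\Sigma$ whose inverse is regular at $a$.
\end{lemma}

\begin{proof}
We may assume $a=0$.
A general projective line through $0$ misses the projective closure of $\Sigma$, and we choose coordinates whose axes have this property.
Then the closure of the projection of $\Sigma$ along the $j$-th axis misses $0$.
So there is a polynomial $h_j$, independent of $z_j$, with $h_j|_\Sigma=0$ and $h_j(0)=1$.
Define the components of $\theta$ recursively by
\[
\theta_j(t)=t_j\,h_j(\theta_1(t),\dots,\theta_{j-1}(t),0,\dots,0).
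\]
By induction on $j$, the point $(\theta_1,\dots,\theta_j,0,\dots,0)$ is not in $\Sigma$: either it equals the preceding point, or $h_j$ does not vanish at it.
The inverse is $t_j=z_j/h_j(z_1,\dots,z_{j-1},0,\dots,0)$, which is regular at $0$.
\end{proof}

\begin{lemma}
\label{lemma:split}
Let $W\to Y$ be a proper birational morphism of varieties.
Then $W$ is split if and only if $Y$ is split.
Moreover, every complete retract rational variety is split.
\end{lemma}

\begin{proof}
If $W$ is split, then clearly so is $Y$.
Conversely, let $s:\C^N\to Y$ be regular with a rational section $\sigma$.
By properness, the rational lift $\C^N\dashrightarrow W$ is regular off a set $\Sigma$ of codimension at least two.
A general value $a$ of $\sigma$ is not in $\Sigma$, since $W\to Y$ is an isomorphism over a neighborhood of $s(a)$.
Precomposing the lift with the map $\theta$ of Lemma \ref{lemma:avoid} gives a regular map with the rational section $\theta^{-1}\circ\sigma$.
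The same argument applies to a rational retraction from $\C^N$ onto a complete variety.
\end{proof}

\begin{theorem}
\label{theorem:split}
Every split algebraic manifold is algebraically Oka.
\end{theorem}

For complete manifolds this is due to Banecki \cite{Ba} and Kaliman \cite{Ka}.
The first two steps below adapt Banecki's argument.
The third step replaces the use of completeness.

\begin{proof}
Let $Y$ be an algebraic manifold of dimension $n\geq1$, and let $s:\C^N\to Y$ be regular with a rational section $\sigma$.
Fix $y\in Y$.
It suffices to find a regular map $S:\C^m\to Y$ with a rational section $\sigma'$ which is regular at $y$.
Indeed, $(x,t)\mapsto S(\sigma'(x)+t)$ is then a dominating algebraic spray over a Zariski neighborhood of $y$, with values in $Y$ and with $t$ ranging over all of $\C^m$.
A manifold having such a spray at each point is algebraically Oka \cite{KZ} (see also \cite[3.5.B]{Gr}).

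Choose an affine neighborhood $U$ of $y$, embedded in $\C^e$ with $y=0$.
Choose a nonzero $\delta\in\C[U]$ such that $\delta(y)=0$ and $\sigma$ is regular on $U\setminus\{\delta=0\}$.

\emph{Step 1.}
We claim that for large $k$ the rational map
\begin{equation}
\label{equation:scaled}
(x,c)\mapsto s\bigl(\sigma(x)+\delta(x)^kc\bigr)
\end{equation}
is regular at $(y,0)\in U\times\C^N$.
Let $\xi$ be one of the coordinates of $U\subset\C^e$.
The rational function $\xi(s(\sigma(x)+c))$ is regular at each point $(x,0)$ with $\delta(x)\neq0$, and its value there is $\xi(x)$.
Apply the Nullstellensatz to the restriction to $\{c=0\}$ of its ideal of denominators.
This shows that the function equals $P/Q$, where $P,Q\in\C[U][c]$ and $Q(x,0)=\delta^j$ for some $j$.
Then $P(x,0)=\delta^j\xi$.
For $k\ge j$, both $P(x,\delta^kc)$ and $Q(x,\delta^kc)$ are divisible by $\delta^j$, and the second quotient is $1$ on $\{c=0\}$.
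The claim follows.
We fix such a $k$, large enough that $\delta^k\sigma$ is regular on $U$.

\emph{Step 2.}
A general linear projection $p:U\to\C^n$ is finite, is \'etale at $y$, and satisfies $p^{-1}(0)\cap\{\delta=0\}=\{y\}$.
Indeed, each condition holds if the projectivized kernel, which has codimension $n$, avoids a certain set of dimension at most $n-1$.

Let $R_0\subset R$ be the algebraic local rings of $(\C^n,0)$ and $(U,y)$.
For every $j\ge1$, the $R_0$-module $R/(\delta^j)$ is finite, and the maximal ideal of $R_0$ generates that of $R$.
By Nakayama's lemma, $R_0\to R/(\delta^j)$ is surjective.
As $R_0$ and $R$ have the same completion, the kernel for $j=1$ generates $\delta R$.
Hence some $w\in R_0$ generates $\delta R$.
We may take $w$ to be a polynomial all of whose irreducible factors vanish at $0$.

By the surjectivity for $j=2k$, we can write
\[
w^k\sigma=A/q+w^{2k}c_0\quad\text{in }R^N,
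\]
where $A:\C^n\to\C^N$ is a polynomial map, $q$ is a polynomial with $q(0)\neq0$, and $c_0\in R^N$.
Define a rational map $\tau:\C^n\times\C^N\dashrightarrow\C^N$ by
\[
\tau(z,c)=\frac{A(z)}{q(z)w(z)^k}+w(z)^kc.
\]
Its composition with $(x,c)\mapsto(p(x),c_0(x)+c)$ is $\sigma(x)+w(p(x))^kc$.
The latter change of variables is \'etale at $(y,0)$, and $w/\delta$ is a unit of $R$.
Regularity of rational functions descends along \'etale maps, so \eqref{equation:scaled} shows that $s\circ\tau$ is regular at $(0,c_0(y))$.
Moreover, $(p,c_0)$ is a section of $s\circ\tau$ which is regular at $y$.

\emph{Step 3.}
Let $H=\{w=0\}\subset\C^n$.
Let $H^\circ$ be the set of $z\in H$ such that $q(z)\ne0$ and $s\circ\tau$ is regular at some point of $\{z\}\times\C^N$.
This set is Zariski open in $H$ and contains $0$.
Since every component of $H$ contains $0$, the set $H\setminus H^\circ$ has codimension at least two in $\C^n$.
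Let $\theta$ be given by Lemma \ref{lemma:avoid} for this set and $a=0$, and denote composition with $\theta$ by a tilde.

The polynomials $\tilde q$ and $\tilde w$ have no common zero, so $\alpha\tilde q+\beta\tilde w^{2k}=1$ for some polynomials $\alpha,\beta$.
Put
\[
\tau'(z,c)=\tau\Bigl(\theta(z),\,c-\frac{\beta\tilde A}{\tilde q}\Bigr)=\frac{\alpha\tilde A}{\tilde w^k}+\tilde w^kc.
\]
By the second expression, $s\circ\tau'$ is regular off the hypersurface $\{\tilde w=0\}\times\C^N$.
By the first, it is regular at some point of $\{z\}\times\C^N$ whenever $\tilde w(z)=0$.
Its indeterminacy locus $\Sigma'$ therefore contains no component of that hypersurface, and so has codimension at least two.

The section $(p,c_0)$ of $s\circ\tau$ corresponds to a section of $s\circ\tau'$ which is regular at $y$ and whose value $a'$ at $y$ is not in $\Sigma'$.
Apply Lemma \ref{lemma:avoid} to $\Sigma'$ and $a'$, and call the resulting morphism $\theta'$.
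Then $S=s\circ\tau'\circ\theta':\C^{n+N}\to Y$ is regular and has a rational section which is regular at $y$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ADGWX} S. An, Y.-H. Du, B. Guo, P.-C. Wang and S.-Y. Xie, \emph{A local approximation characterization of Oka manifolds}, arXiv:2610.10475.

\bibitem{Ba} J. Banecki, \emph{Retract rational varieties are uniformly retract rational}, arXiv:2411.17892.

\bibitem{BLR} S. Bosch, W. L\"utkebohmert and M. Raynaud, \emph{N\'eron models}, Springer, 1990.

\bibitem{El} R. Elkik, \emph{Solutions d'\'equations \`a coefficients dans un anneau hens\'elien}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{6} (1973), 553--603.

\bibitem{Fo03} F. Forstneri\v c, \emph{The Oka principle for multivalued sections of ramified mappings}, Forum Math. \textbf{15} (2003), 309--328.

\bibitem{Fo17} F. Forstneri\v c, \emph{Stein manifolds and holomorphic mappings}, 2nd ed., Springer, 2017.

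\bibitem{Fr} J. Frisch, \emph{Points de platitude d'un morphisme d'espaces analytiques complexes}, Invent. Math. \textbf{4} (1967), 118--138.

\bibitem{GR} H. Grauert and R. Remmert, \emph{Theory of Stein spaces}, Springer, 1979.

\bibitem{Gr} M. Gromov, \emph{Oka's principle for holomorphic sections of elliptic bundles}, J. Amer. Math. Soc. \textbf{2} (1989), 851--897.

\bibitem{EGA} A. Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique IV, troisi\`eme partie}, Publ. Math. IH\'ES \textbf{28} (1966).

\bibitem{Ka} S. Kaliman, \emph{A remark on Banecki's theorem}, arXiv:2608.07843.

\bibitem{KKT} S. Kaliman, F. Kutzschebauch and T. T. Truong, \emph{On subelliptic manifolds}, Israel J. Math. \textbf{228} (2018), 229--247.

\bibitem{KZ} S. Kaliman and M. Zaidenberg, \emph{Gromov ellipticity and subellipticity}, Forum Math. \textbf{36} (2024), 373--376.

\bibitem{Ku} Y. Kusakabe, \emph{An implicit function theorem for sprays and applications to Oka theory}, Internat. J. Math. \textbf{31} (2020), 2050071; arXiv:2004.12397.

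\bibitem{LL} R. L\"ark\"ang and F. L\'arusson, \emph{Extending holomorphic maps from Stein manifolds into affine toric varieties}, Proc. Amer. Math. Soc. \textbf{144} (2016), 4613--4626.

\bibitem{LT} F. L\'arusson and T. T. Truong, \emph{Algebraic subellipticity and dominability of blow-ups of affine spaces}, Doc. Math. \textbf{22} (2017), 151--163.

\bibitem{Le} L. Lempert, \emph{Algebraic approximations in analytic geometry}, Invent. Math. \textbf{121} (1995), 335--353.

\bibitem{Po} D. Popescu, \emph{General N\'eron desingularization and approximation}, Nagoya Math. J. \textbf{104} (1986), 85--115.

\bibitem{Siu} Y.-T. Siu, \emph{Every Stein subvariety admits a Stein neighborhood}, Invent. Math. \textbf{38} (1976), 89--100.

\bibitem{To} J.-C. Tougeron, \emph{Id\'eaux de fonctions diff\'erentiables}, Springer, 1972.

\bibitem{Uc} R. Uchimoto, \emph{Approximation and extension theorems for normal affine toric varieties}, arXiv:2610.22926.

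\end{thebibliography}

\end{document}
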